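\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\Gridhash}{\mathrm{Grid}^{\#}}
\newcommand{\CCC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Growth rates of grid classes: a proof by two injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short combinatorial proof of Bevan's theorem that every monotone grid class of permutations has a growth rate, equal to the squared spectral radius of its row-column graph. We read a gridded permutation as a set of instructions telling a walker how to leave each vertex of the graph. Each bound then follows from a single injection. The same argument yields Bevan's theorem on balanced tours, and Albert \& Vatter's extension to generalised grid classes.
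\end{abstract}

\section{Introduction}

Let $M$ be a matrix with entries in $\{0,1,-1\}$. Given a permutation $\sigma$ of length $n$, cut its positions $1,\ldots,n$ into consecutive intervals, one for each column of $M$, and cut its values likewise, with one interval for each row. Empty intervals are allowed. This divides the points $(i,\sigma_i)$ among \emph{cells}. The division is an \emph{$M$-gridding} if the points in each cell are increasing, decreasing or absent, according as the corresponding entry of $M$ is $1$, $-1$ or $0$. The \emph{monotone grid class} $\Grid(M)$ consists of the permutations that admit an $M$-gridding, and $\Grid_n(M)$ is the set of those of length $n$.

The \emph{row-column graph} $G(M)$ has a vertex for each column and for each row of $M$, a column being joined to a row when they meet in a non-zero entry. The \emph{spectral radius} $\rho(G)$ of a graph $G$ is the greatest absolute value of an eigenvalue of its adjacency matrix. For a bipartite graph such as $G(M)$ the spectrum is symmetric about zero, so this is simply the greatest eigenvalue.

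Our subject is the central result on grid classes in Bevan's thesis~\cite[Chapter~5]{BevanThesis}, also published as~\cite[Theorem~3.6]{Bevan}.

\begin{thm}[Bevan]\label{thmMain}
For every $0/\pm1$ matrix $M$, the growth rate $\lim_{n\to\infty}|\Grid_n(M)|^{1/n}$ exists and equals $\rho(G(M))^2$.
\end{thm}

Bevan's proof counts gridded permutations by a sum of products of multinomial coefficients. He compares these products with numbers of tours on $G(M)$ by splitting vertices, one at a time, until the graph becomes a tree. The simplest earlier proof that we know is due to Albert \& Vatter~\cite{AV}, and gives a more general result; see also Alshammari \& Bevan~\cite[Section~3]{AB}. They start from the same formula, and use Stirling's approximation and compactness to pass to a continuous optimisation problem. This they solve by means of singular vectors, the Perron--Frobenius theorem and Lagrange multipliers.

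We need none of this machinery, and no formula for the number of gridded permutations. Our observation is that a gridded permutation \emph{is} a list, at each vertex of $G(M)$, of the neighbours to which a walker should go on successive departures. For the lower bound, we produce such lists from pairs of walks. For the upper bound, we obey the lists and produce one tour from each vertex. The only algebra required is a comparison between the norm of a matrix and its largest entry. Cycles and disconnected graphs need no special treatment.

The ingredients have a long history. The passage to gridded permutations is due to Vatter~\cite[Proposition~2.1]{Vatter}, and the use of balanced tours to Bevan. Our Lemma~\ref{lemBijection} is the correspondence that underlies the multinomial formula in~\cite{Bevan,AV}. Recording a walk by its exits from each vertex goes back at least to van Aardenne-Ehrenfest \& de Bruijn~\cite{AEB}. Our decomposition into tours is Hierholzer's argument for Euler circuits~\cite{Hierholzer}, and factorisations of this kind appear in Cartier \& Foata's treatment of MacMahon's Master Theorem~\cite{CF}. Joining one walk to the reverse of another is a standard way to bound return probabilities from below. Our contribution is to notice that these devices suffice for Theorem~\ref{thmMain}.

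In Section~\ref{sectTours}, we establish the two bounds for an arbitrary graph. In Section~\ref{sectGrid}, we translate them to permutations, which completes the proof. Section~\ref{sectImplications} contains two further results that come from the same argument.

\section{Tours on graphs}\label{sectTours}

\subsection{Notation and definitions}

Let $G$ be a simple graph with $p\ge1$ vertices, $m$ edges, adjacency matrix $A$ and spectral radius $\rho$. The entry $(A^k)_{uv}$ counts the walks of length $k$ from $u$ to $v$. Since $A$ is symmetric, $A^k$ has Euclidean operator norm $\rho^k$. The norm of a non-negative $p\times p$ matrix lies between its largest entry and $p$ times that entry, so
\begin{equation}\label{eqWalks}
\rho^k/p \;\le\; \max_{u,v}\,(A^k)_{uv} \;\le\; \rho^k .
\end{equation}
A \emph{tour} is a walk that ends where it began; it may have length zero. A tour is \emph{balanced} if it crosses every edge equally often in the two directions.

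A \emph{schedule} assigns to each vertex $v$ a finite list $L_v$ of neighbours of $v$. A list may be empty and may contain repeats. The \emph{length} of a schedule is its total number of entries. We call a schedule \emph{balanced} if, for every edge $vw$, the vertex $w$ occurs in $L_v$ as often as $v$ occurs in $L_w$. Let $s_n$ be the number of balanced schedules of length $2n$.

Every walk has a schedule, in which $L_v$ records, in order, where the walk goes each time it leaves $v$. In the other direction, we \emph{follow} a schedule from a vertex $u$ by starting at $u$ and repeating this step: delete the first entry of the list at the current vertex, and move to the vertex that it names. We stop when the list at the current vertex is empty. If we follow the schedule of a walk from the walk's initial vertex, then we retrace the walk.

\subsection{The lower bound}

\begin{lemma}\label{lemLower}
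For each $n\ge1$, there is a vertex $u$ such that the number $b$ of balanced tours of length $2n$ starting at $u$ satisfies
\[
s_n \;\ge\; b \;\ge\; \frac{\rho^{2n}}{p^2(2n+1)^{2m}} .
\]
\end{lemma}

\begin{proof}
By~\eqref{eqWalks}, there are vertices $u$ and $v$ with at least $\rho^n/p$ walks of length $n$ from $u$ to $v$. Orient the edges arbitrarily. Define the \emph{flow} of a walk along an edge to be its number of forward crossings minus its number of backward crossings. Each flow is an integer between $-n$ and $n$. Hence some set $W$ of at least $\rho^n/\big(p(2n+1)^m\big)$ of these walks all have the same flow along every edge.

For $\alpha,\beta\in W$, go from $u$ to $v$ along $\alpha$ and return along the reverse of $\beta$. The flows cancel, so this is a balanced tour of length $2n$. Its two halves determine $\alpha$ and $\beta$, and thus $b\ge|W|^2$. Finally, a balanced tour starting at $u$ has a balanced schedule, from which it can be retraced. Hence $s_n\ge b$.
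\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lemUpper}
For each $n\ge1$, we have $s_n\le(2n+1)^p\rho^{2n}$.
\end{lemma}

\begin{proof}
Call a schedule \emph{Eulerian} if each vertex $v$ occurs exactly $|L_v|$ times in all the lists together. Summing over the edges at $v$ shows that every balanced schedule is Eulerian.

Suppose we follow an Eulerian schedule from $u$. We cannot stop at a vertex $v\ne u$. Indeed, on our $j$th arrival at $v$ we have used $j$ occurrences of $v$, so $L_v$ originally had at least $j$ entries, of which only $j-1$ have been deleted. We therefore trace a tour, and stop with $L_u$ empty. A tour enters each vertex as often as it leaves, so the schedule that remains is again Eulerian.

Now number the vertices $v_1,\ldots,v_p$. Given a balanced schedule of length $2n$, follow it from $v_1$, follow what remains from $v_2$, and so on. This empties every list, and produces tours $\tau_1,\ldots,\tau_p$ of total length $2n$, with $\tau_i$ starting at $v_i$. The tours determine the schedule, because $L_v$ is the record of departures from $v$ in $\tau_1,\ldots,\tau_p$, taken in that order.

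There are at most $(2n+1)^p$ choices for the lengths $\ell_1,\ldots,\ell_p$ of the tours. For each choice, \eqref{eqWalks} allows at most $\rho^{\ell_1}\cdots\rho^{\ell_p}=\rho^{2n}$ sequences of tours.
\end{proof}

\section{Grid classes}\label{sectGrid}

\subsection{Gridded permutations and schedules}

A \emph{gridded permutation} is a permutation together with a chosen $M$-gridding. We write $\Gridhash_n(M)$ for the set of those of length $n$.

\begin{lemma}\label{lemBijection}
The set $\Gridhash_n(M)$ is in bijection with the set of balanced schedules of length $2n$ on $G(M)$.
\end{lemma}

\begin{proof}
For each column $c$, read its points from left to right, and let $L_c$ list the rows in which they lie. For each row $r$, read its points from bottom to top, and let $L_r$ list the columns in which they lie. A point in cell $(c,r)$ contributes one $r$ to $L_c$ and one $c$ to $L_r$, so we obtain a balanced schedule of length $2n$.

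Conversely, take such a schedule. Its column lists have $n$ entries in total, as do its row lists. Write the column lists, in order, against the positions $1,\ldots,n$, and the row lists against the values $1,\ldots,n$. This fixes the columns and rows of the gridding. It also gives each cell $(c,r)$ a set of positions (those of the entries $r$ in $L_c$) and a set of values (those of the entries $c$ in $L_r$). By balance, these two sets have the same size, and they are empty if the entry of $M$ is zero. There is exactly one way to match them with the monotonicity that $M$ prescribes. Hence exactly one gridded permutation gives rise to the schedule.
\end{proof}

For example, suppose $M$ is a $2\times2$ matrix of ones, with columns $a,b$ from left to right and rows $x,y$ from bottom to top. The permutation $\mathbf{513246}$, cut after its third position and above its third value, has the schedule
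\[
L_a=yxx,\qquad L_b=xyy,\qquad L_x=aba,\qquad L_y=bab .
\]
With the vertices in the order $a,b,x,y$, the proof of Lemma~\ref{lemUpper} turns this into the tours $aybxaxbyaxa$ and $byb$, followed by two tours of length zero.

\subsection{The growth rate of grid classes}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $G=G(M)$. A permutation in $\Grid_n(M)$ has at least one $M$-gridding. It has at most $(n+1)^p$ of them, since a gridding is determined by the number of points in each column and each row. As $|\Gridhash_n(M)|=s_n$ by Lemma~\ref{lemBijection}, Lemmas~\ref{lemLower} and~\ref{lemUpper} give
\[
\frac{\rho^{2n}}{p^2(2n+1)^{2m}(n+1)^p} \;\le\; |\Grid_n(M)| \;\le\; (2n+1)^p\rho^{2n}
\]
for every $n\ge1$. The $n$th roots of both bounds tend to $\rho^2$.
\end{proof}

\section{Implications}\label{sectImplications}

\subsection{Balanced tours}

Bevan~\cite{Bevan} also showed that, on a connected graph, balanced tours grow as fast as all tours of even length. This follows from the lower bound alone, and for any graph.

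\begin{cor}
If the size of a tour is half its length, then the balanced tours on $G$ and the tours of even length on $G$ both have growth rate $\rho(G)^2$.
\end{cor}

\begin{proof}
By Lemma~\ref{lemLower}, at least $\rho^{2n}/\big(p^2(2n+1)^{2m}\big)$ tours of length $2n$ are balanced. By~\eqref{eqWalks}, there are at most $p\rho^{2n}$ tours of that length altogether.
\end{proof}

\subsection{Generalised grid classes}

In a \emph{generalised} grid class, each cell $e$ is assigned a permutation class $\CCC^e$, and the points in that cell must be order isomorphic to a member of $\CCC^e$. We include the empty permutation in every class, so that a blank cell corresponds to the class with no other member. Adding weights to our argument recovers the main theorem of~\cite{AV}.

\begin{thm}[Albert \& Vatter]
Suppose that each $\CCC^e$ has a finite growth rate $\gamma_e$, and let $\Gamma$ be the matrix with entry $\sqrt{\gamma_e}$ in cell $e$. Then the growth rate of the generalised grid class exists and equals the greatest eigenvalue of $\Gamma^{\mathsf T}\Gamma$.
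\end{thm}

\begin{proof}
Let $G$ be the complete bipartite graph on the columns and rows, whose edges are the cells. Given non-negative numbers $z=(z_e)$, give edge $e$ the weight $\sqrt{z_e}$, and let $\rho(z)$ be the spectral radius of the weighted adjacency matrix $A$. The eigenvalue in the statement is $\rho(\gamma)^2$.

Weight each walk by the product of the edge weights over its steps, and each schedule by the product over its entries. Let $s_n(z)$ be the total weight of the balanced schedules of length $2n$. The entries of $A^k$ are now total weights of walks, and~\eqref{eqWalks} still holds. Both injections in Section~\ref{sectTours} preserve weight, if pairs of walks and sequences of tours are weighted by products. So, with ``total weight'' in place of ``number'', the same proofs give $s_n(z)^{1/n}\to\rho(z)^2$.

A balanced schedule that gives $k_e$ positions to each cell $e$ has weight $\prod_e z_e^{k_e}$, where $0^0=1$. By the proof of Lemma~\ref{lemBijection}, it arises from exactly $\prod_e|\CCC^e_{k_e}|$ gridded permutations, since the positions and values in cell $e$ may now be matched according to any member of $\CCC^e$ of length $k_e$.

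Fix $\varepsilon\in(0,1)$, and let $z^-_e=(1-\varepsilon)\gamma_e$ and $z^+_e=\gamma_e+\varepsilon$. A class with positive growth rate has members of every length, so there is a constant $K$ such that
\[
K^{-1}(z^-_e)^k \;\le\; |\CCC^e_k| \;\le\; K(z^+_e)^k
\]
for all $e$ and all $k\ge0$. Thus the number of gridded permutations of length $n$ lies between $K^{-m}s_n(z^-)$ and $K^m s_n(z^+)$. As before, forgetting the gridding costs a factor of at most $(n+1)^p$. The lower and upper growth rates of the class therefore lie between $\rho(z^-)^2$ and $\rho(z^+)^2$. By continuity of the operator norm, both of these tend to $\rho(\gamma)^2$ as $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AEB}
T.~van Aardenne-Ehrenfest and N.~G. de Bruijn.
Circuits and trees in oriented linear graphs.
\emph{Simon Stevin}, 28:203--217, 1951.

\bibitem{AV}
M.~Albert and V.~Vatter.
An elementary proof of Bevan's theorem on the growth of grid classes of permutations.
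\emph{Proc. Edinb. Math. Soc. (2)}, 62:975--984, 2019. arXiv:1608.06967.

\bibitem{AB}
N.~Alshammari and D.~Bevan.
On the asymptotic enumeration and limit shapes of monotone grid classes of permutations.
\emph{Discrete Math. Theor. Comput. Sci.}, 27(1), 2025. arXiv:2408.00607.

\bibitem{Bevan}
D.~Bevan.
Growth rates of permutation grid classes, tours on graphs, and the spectral radius.
\emph{Trans. Amer. Math. Soc.}, 367:5863--5889, 2015. arXiv:1302.2037.

\bibitem{BevanThesis}
D.~Bevan.
\emph{On the growth of permutation classes}.
PhD thesis, The Open University, 2015. arXiv:1506.06688.

\bibitem{CF}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem{Hierholzer}
C.~Hierholzer.
Ueber die M\"oglichkeit, einen Linienzug ohne Wiederholung und ohne Unterbrechung zu umfahren.
\emph{Math. Ann.}, 6:30--32, 1873.

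\bibitem{Vatter}
V.~Vatter.
Small permutation classes.
\emph{Proc. Lond. Math. Soc. (3)}, 103:879--921, 2011.

\end{thebibliography}

\end{document}
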